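\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof of alternating separability in right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the right-angled Coxeter group of a finite non-discrete graph $\G$ with at least three vertices and connected complement. Buran proved that an infinite-index convex-cocompact subgroup of $W$ can be separated from any finite set of elements outside it in an alternating quotient, and also in a symmetric quotient. We give a short, self-contained proof of this theorem and its converse, using only finite labelled graphs. The proof needs no hyperplanes, no primes, no theorem of Jordan and no case analysis of $\G$. It also covers discrete graphs, which Buran left open.
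\end{abstract}

\section{Introduction}

A finite quotient of a group $G$ certifies that an element $\gamma$ lies outside a subgroup $H$ if the image of $\gamma$ misses the image of $H$. The group is \emph{residually finite} if such certificates always exist for trivial $H$, and \emph{subgroup separable} if they always exist for finitely generated $H$. Hall \cite{hall} proved subgroup separability for free groups, and Scott \cite{scott} for surface groups. Haglund \cite{haglund} showed that certificates exist for all convex-cocompact subgroups of right-angled Coxeter groups.

One can ask for certificates of a prescribed kind. We follow the terminology of \cite{buran}.

\begin{definition}
Given a class of groups $\mathcal{C}$, call a subgroup $H<G$ \emph{$\mathcal{C}$-separable} if every finite set $\{\gamma_1,\dots,\gamma_m\}\subset G\setminus H$ is mapped outside the image of $H$ by some epimorphism from $G$ onto a member of $\mathcal{C}$. The letters $\mathcal{A}$ and $\mathcal{S}$ stand for the classes of finite alternating and finite symmetric groups.
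\end{definition}

Wilton \cite{wilton} proved that finitely generated infinite-index subgroups of non-abelian free groups are $\mathcal{A}$-separable and $\mathcal{S}$-separable. Buran \cite{buran} extended this to right-angled Coxeter groups and deduced Wilton's conjecture on surface groups. Our purpose is to give a simpler proof of Buran's theorem, in the following form. Here $\G^c$ is the complement of $\G$.

\begin{letterthm}[Main Theorem]\label{A}
Let $W$ be the right-angled Coxeter group of a finite simplicial graph $\G$ which has at least three vertices and is not complete. The following are equivalent.
\begin{enumerate}
\item[(i)] $\G^c$ is connected.
\item[(ii)] All infinite-index convex-cocompact subgroups of $W$ are $\mathcal{A}$-separable.
\item[(iii)] All infinite-index convex-cocompact subgroups of $W$ are $\mathcal{S}$-separable.
\end{enumerate}
\end{letterthm}

The hypotheses differ from Buran's in two ways. First, we exclude complete graphs explicitly. For them $W$ is finite, so (ii) and (iii) hold vacuously while (i) fails, and the statement in \cite{buran} must be read with the same exclusion. Secondly, we allow $\G$ to be discrete. In that case Buran obtains a quotient which is alternating or symmetric, but leaves open whether one can choose between the two.

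\begin{lettercor}\label{B}
In a free product of $r\geq 3$ groups of order two, every finitely generated subgroup of infinite index is $\mathcal{A}$-separable and $\mathcal{S}$-separable.
\end{lettercor}

For related results on free products, see Tamburini--Wilson \cite{tw} and Zhao--Zhang \cite{zz}.

The only earlier proof of Theorem \ref{A} that we know is Buran's. He enlarges a convex core in the Davis--Moussong complex, one orbit of hyperplanes at a time, until its quotient has a prime number of vertices and ends in a long tail. He then applies Jordan's theorem on minimal degrees. Finally he corrects the signs of the generators by rebuilding parts of the tail, which takes two further constructions and three cases depending on $\G$.

We work with a finite labelled graph on whose vertices $W$ acts. The main new point is that this graph can be given \emph{as many leaves as we like}, so that different tasks can be done at different leaves without interfering. At one leaf we attach a long path. This gives a long cycle, and one commutator then gives a $3$-cycle. Each generator is assigned two further leaves. Joining them by an edge reverses the sign of that generator and of no other.

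Several ingredients are borrowed. The plan of extending a Stallings graph \cite{stallings} by a long path and then adjusting signs is Wilton's. Our labelled graphs are a one-dimensional version of the completions of Dani and Levcovitz \cite{dl}, and the action on their vertices is the one that underlies the proofs of Scott and Haglund. Our operation $X[s]$ is a combinatorial counterpart of Buran's deletion of hyperplanes. The idea of following a walk in $\G^c$ until a single vertex sticks out is his, as is the tail labelled by two generators. Joining fixed points of an involution is familiar from Higman's method of coset diagrams; see \cite{conder,everitt}. The commutator trick is classical, and appears for instance in the proof of Bochert's theorem \cite[Section 3.3]{dm}. No result from these sources is assumed in the proof.

\section{Preliminaries}

Permutations act on the right, and $x^g$ is the image of $x$ under $g$.

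\subsection{$\mathcal{A}$-separability}

Direct products are the only obstruction that we will meet. The argument is essentially that of \cite[Section 2.1]{buran}.

\begin{lemma}\label{product}
If $G=A\times B$ is infinite and both factors are non-trivial, then the trivial subgroup of $G$ is neither $\mathcal{A}$-separable nor $\mathcal{S}$-separable.
\end{lemma}

\begin{proof}
Otherwise there is an epimorphism $f$ onto some $A_n$ or $S_n$ which is non-trivial on $A$, non-trivial on $B$, and injective on a set of $25$ elements. The last condition forces $n\geq5$. The non-trivial normal subgroups $f(A)$ and $f(B)$ then both contain $A_n$. They commute with each other, but $A_n$ is not abelian.
\end{proof}

\subsection{Right-angled Coxeter groups}

Let $S$ be the vertex set of $\G$, and let $\lk(s)$ be the set of neighbours of $s$ in $\G$. Note that $s\notin\lk(s)$. The associated group is
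\[
W=\langle\, S \mid s^2=1 \text{ for } s\in S,\ \ st=ts \text{ for } t\in\lk(s)\,\rangle .
\]
A \emph{walk in $\G^c$} is a sequence of generators in which consecutive terms are distinct and not adjacent in $\G$.

The Cayley graph of $W$, with edges $\{w,ws\}$, is the $1$-skeleton of the Davis--Moussong complex. A subgroup $H$ is \emph{convex-cocompact} if it preserves a non-empty convex subcomplex and acts cocompactly on it. We use only the vertex set $Y\subset W$ of that subcomplex, which we call a \emph{core}. It satisfies $HY=Y$, the set $H\backslash Y$ is finite, and $Y$ contains every geodesic of the Cayley graph between two of its points.

\subsection{Diagrams}

\begin{definition}[Diagram]
Let $X$ be a non-empty finite connected graph with edges labelled by elements of $S$. Loops and multiple edges are allowed. Let $L(x)$ be the set of labels of the edges at a vertex $x$. We call $X$ a \emph{diagram} if it satisfies the following two conditions.
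\begin{enumerate}
\item[(D1)] For each $s\in L(x)$ there is only one $s$-edge at $x$. We write $x\cdot s$ for its other end, so $x\cdot s=x$ if it is a loop.
\item[(D2)] If $s,t\in L(x)$ and $t\in\lk(s)$, then $(x\cdot s)\cdot t$ and $(x\cdot t)\cdot s$ are defined and equal.
\end{enumerate}
A generator $s\notin L(x)$ is \emph{missing} at $x$. A diagram is \emph{full} if no generator is missing at any vertex. An \emph{extension} of $X$ is a diagram containing $X$ as a labelled subgraph.
\end{definition}

Applying (D2) at both ends of a $t$-edge shows:
\begin{equation}\label{transport}
\text{if $t\in L(x)\cap\lk(s)$, then $s$ is missing at $x$ if and only if it is missing at $x\cdot t$.}
\end{equation}

\begin{lemma}\label{action}
Put $x^s=x\cdot s$ if $s\in L(x)$, and $x^s=x$ otherwise. This defines a transitive action of $W$ on the vertices of $X$.
\end{lemma}

\begin{proof}
By (D1), each generator acts with square the identity. Let $t\in\lk(s)$. If both $s$ and $t$ lie in $L(x)$, then $x^{st}=x^{ts}$ by (D2). If neither does, both fix $x$. If just one does, say $t$, then $x^{st}=x\cdot t=x^{ts}$ by \eqref{transport}. The action is transitive because $X$ is connected.
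\end{proof}

We write $f_X\colon W\to\Sym(X)$ for this action. If a path in $X$ from $x$ to $y$ spells the element $w$, then $x^w=y$ in every extension of $X$.

\subsection{Recognising the alternating group}

We need the elementary fact that $3$-cycles whose supports form a connected hypergraph generate the alternating group on the union of the supports. To see this, add one point at a time. Suppose that we have generated $\Alt(A)$, where $|A|\geq3$, and that the support of a $3$-cycle $\sigma$ meets $A$ and contains a point $x\notin A$. If it meets $A$ in two points, then $\langle\Alt(A),\sigma\rangle$ is transitive on $A\cup\{x\}$, so it is $\Alt(A\cup\{x\})$ by counting. If it meets $A$ in one point, conjugate a $3$-cycle of $\Alt(A)$ through that point by $\sigma^{\pm1}$ to return to the first case.

\begin{lemma}\label{alt}
Let $G$ be a transitive group of permutations of a finite set $\Omega$. Suppose that $G$ contains a cycle $g$ whose support $T$ has more than $|\Omega|/2$ points, and an element $u$ which moves exactly one point of $T$. Then $G$ contains $\Alt(\Omega)$.
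\end{lemma}

\begin{proof}
Let $z$ be that point and let $y=z^u$. Then $y\neq z$ and $u$ moves $y$, so $y\notin T$. On $T$ the permutation $u$ agrees with the transposition $\tau=(z\ y)$. Hence $u^{-1}gu=\tau g\tau$, and $G$ contains
\[
g^{-1}u^{-1}gu=(g^{-1}\tau g)\,\tau=(z^g\ y)(z\ y),
\]
which is a $3$-cycle. The supports of its conjugates under $\langle g\rangle$ all contain $y$, and their union is $A=T\cup\{y\}$. The $G$-translates of $A$ cover $\Omega$, and each of them meets $A$ because $|A|>|\Omega|/2$. So the supports of the $3$-cycles in $G$ form a connected hypergraph on $\Omega$.
\end{proof}

\section{The Main Theorem and its consequences}

The substance of Theorem \ref{A} is the following statement, which is proved in Sections \ref{proof} and \ref{parity}.

\begin{theorem}\label{main}
Suppose that $|S|\geq3$ and that $\G^c$ is connected. Let $H<W$ be convex-cocompact of infinite index, and let $\gamma_1,\dots,\gamma_m\in W\setminus H$. For arbitrarily large $n$ there is an epimorphism $f\colon W\to A_n$ with $f(\gamma_i)\notin f(H)$ for all $i$. The same holds with $S_n$ in place of $A_n$.
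\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{main}, (i) implies (ii) and (iii). If $\G^c$ is disconnected, then $W$ is a direct product of two non-trivial groups. It is infinite, since $\G$ is not complete. So the trivial subgroup is convex-cocompact of infinite index, and (ii) and (iii) both fail by Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Here $\G$ is discrete and the Davis--Moussong complex is a tree. Join $1$ by geodesics to the elements of a finite generating set of the subgroup $H$. The $H$-translates of these geodesics form a subtree on which $H$ acts cocompactly, so Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{fi}
Let $W$ and $H$ be as in Theorem \ref{main}. Then $H$ is $\mathcal{A}$-separable in every finite-index subgroup $G<W$ that contains it.
\end{corollary}

\begin{proof}
Take $n>\max(4,[W:G])$. Since $A_n$ has no proper subgroup of index less than $n$, the restriction of $f$ to $G$ is still onto.
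\end{proof}

Buran's applications to surface groups and right-angled Artin groups follow from this corollary by embedding those groups in right-angled Coxeter groups, as in \cite[Section 3]{buran}.

\section{Proof of the Main Theorem}\label{proof}

From now on, $|S|\geq3$ and $\G^c$ is connected. We begin with a way to supply a missing label.

\begin{definition}[Growth]
Let $X$ be a diagram and let $s\in S$. Form $X[s]$ from $X$ as follows. For every vertex $x$ at which $s$ is missing, add a vertex $x'$ and an $s$-edge $xx'$. For every edge $xy$ of $X$ between such vertices whose label lies in $\lk(s)$, add a \emph{copy} $x'y'$ with the same label.
\end{definition}

In $X[s]$ every vertex has an $s$-edge, and by \eqref{transport} the new vertices satisfy
\begin{equation}\label{labels}
L(x')=\{s\}\cup\bigl(L(x)\cap\lk(s)\bigr).
\end{equation}

\begin{lemma}\label{growth}
$X[s]$ is a diagram.
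\end{lemma}

\begin{proof}
Connectedness and (D1) are clear. For (D2), consider two edges at a vertex whose labels are adjacent in $\G$. If both lie in $X$, they complete to a square in $X$. If one is a new $s$-edge $xx'$, then by \eqref{transport} the other is a copied edge $xy$ or its copy $x'y'$, and $x,y,y',x'$ is the required square. Otherwise both are copies. Their originals complete to a square in $X$ with labels in $\lk(s)$, and by \eqref{transport} this whole square is copied.
\end{proof}

The next proposition is the only place where the subgroup appears.

\begin{proposition}\label{separate}
Let $H$ and $\gamma_1,\dots,\gamma_m$ be as in Theorem \ref{main}. There is a diagram $X$, which is not full, such that $f_Z(\gamma_i)\notin f_Z(H)$ for all $i$ and every extension $Z$ of $X$.
\end{proposition}

\begin{proof}
Let $Y$ be a core for $H$. After conjugating $H$ and the $\gamma_i$ by the same element and translating $Y$, we may assume that $1\in Y$.

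Let $X_0$ have vertex set $H\backslash Y$, with a single $s$-edge between $Hy$ and $Hys$ whenever $y,ys\in Y$. It is finite and connected, and it satisfies (D1). Suppose that $y,ys,yt\in Y$ and $t\in\lk(s)$. Then $ys,\ yst,\ yt$ is a geodesic, because $st$ is neither trivial nor a generator in the abelianisation $(\mathbb{Z}/2)^S$. So $yst\in Y$, which proves (D2). Let $o$ be the vertex $H$. For $h\in H$, a geodesic from $1$ to $h$ lies in $Y$ and projects to a closed path at $o$ that spells $h$. Thus $H$ fixes $o$ in every extension of $X_0$.

Write each $\gamma_i$ as a word in $S$. Growing once for each letter, we obtain an extension $X$ of $X_0$ which contains, for each $i$, a path from $o$ that spells $\gamma_i$.

The inclusion $\varphi$ of the vertices of $X_0$ in $H\backslash W$ satisfies $\varphi(x\cdot t)=\varphi(x)t$ for all $t\in L(x)$. When we grow by $s$, the rule $\varphi(x')=\varphi(x)s$ preserves this property, because $s$ commutes with the labels of the copied edges. So $\varphi$ extends to $X$. It sends the end of the path spelling $\gamma_i$ to $H\gamma_i\neq H$, so that end is not $o$. Hence $\gamma_i$ moves $o$ in every extension $Z$ of $X$, and $f_Z(\gamma_i)\notin f_Z(H)$.

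If $X$ were full, the image of $\varphi$ would be a non-empty finite $W$-invariant subset of $H\backslash W$. This is impossible, since $H$ has infinite index.
\end{proof}

It remains to extend a diagram which is not full so that the image of $W$ becomes alternating or symmetric.

\begin{definition}[Leaf]
A vertex is a \emph{leaf} if it lies on exactly one edge and that edge is not a loop. The label of the edge is called the label of the leaf.
\end{definition}

Let $x$ be a leaf with label $t_0$, and let $t_0,t_1,\dots,t_k$ be a walk in $\G^c$. We may \emph{prolong} $x$ by attaching to it a new path with labels $t_1,\dots,t_k$. The result is a diagram, because labels that newly meet at a vertex are distinct and not adjacent in $\G$. The end of the path is a leaf with label $t_k$, and all leaves other than $x$ remain leaves. Since $\G^c$ is connected, we can in this way give each leaf whatever label we wish.

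\begin{lemma}\label{leaves}
A diagram which is not full has extensions with arbitrarily many leaves.
\end{lemma}

\begin{proof}
We claim that if one generator $t_1$ is missing at $\ell$ vertices of a diagram $X$, then some extension of $X$ has at least $\ell$ leaves.

Choose a walk $t_1,\dots,t_k$ in $\G^c$ which visits every generator, and put $X_i=X[t_1]\cdots[t_i]$. Given a vertex $x$ of $X$ at which $t_1$ is missing, let $x_1=x'\in X_1$. We define $x_i\in X_i$ inductively so that, in $X_i$,
\begin{equation}\label{shrink}
L(x_i)\subset\{t_i\}\cup\bigl(\lk(t_1)\cap\dots\cap\lk(t_i)\bigr).
\end{equation}
For $i=1$ this follows from \eqref{labels}. Suppose it holds for some $i<k$. As $t_{i+1}\notin\{t_i\}\cup\lk(t_i)$, the label $t_{i+1}$ is missing at $x_i$, so we may put $x_{i+1}=x_i'$. As $t_i\notin\lk(t_{i+1})$, formula \eqref{labels} gives \eqref{shrink} for $i+1$.

For $i=k$ the intersection in \eqref{shrink} is empty, since no generator lies in its own link. So $x_k$ is a leaf. Distinct vertices $x$ give distinct leaves, and the claim follows.

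Now apply the claim with $\ell=1$ to get one leaf. Prolong this leaf by an arbitrarily long path that uses only two labels. Since $|S|\geq3$, a third generator is missing at every new vertex of the path. Apply the claim again.
\end{proof}

As $\G^c$ is connected and has at least three vertices, we can fix a walk $u,s,t$ in $\G^c$ consisting of three distinct generators.

\begin{definition}[Tail]
A \emph{tail} in a diagram is an embedded path $z_0,\dots,z_N$, of even length $N>0$ and with labels $s,t,\dots,s,t$, such that the only other edge meeting it is a $u$-edge from $z_0$ to a vertex off the path.
\end{definition}

\begin{lemma}\label{tail}
Suppose that a diagram $Z$ has a tail with vertex set $T$, and has $k$ other vertices. If $|T|$ is coprime to $k!$, then $f_Z(W)$ contains $\Alt(Z)$.
\end{lemma}

\begin{proof}
The generators $s$ and $t$ preserve $T$, and $st$ acts on it as the cycle
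\[
(z_0\ z_2\ \cdots\ z_N\ z_{N-1}\ \cdots\ z_3\ z_1).
\]
So $(st)^{k!}$ acts on $T$ as a single cycle of length $|T|$, and it fixes the other $k$ vertices. Coprimality also gives $|T|>k$. The only point of $T$ moved by $u$ is $z_0$. Now apply Lemma \ref{alt}.
\end{proof}

\section{Changing parity}\label{parity}

We now attach a tail and choose the sign of every generator; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\draw (0,0) ellipse (1.3 and 0.9);
\node at (0,0) {$X$};
\node[v,label=left:$p_a$] (p) at (-2.4,0.65) {};
\node[v,label=left:$q_a$] (q) at (-2.4,-0.65) {};
\draw (p) -- (-1.126,0.45);
\draw (q) -- (-1.126,-0.45);
\draw[dashed] (p) -- node[right] {$a$} (q);
\node[v,label=below:$z_0$] (z0) at (2.3,0) {};
\node[v,label=below:$z_1$] (z1) at (3.3,0) {};
\node[v,label=below:$z_2$] (z2) at (4.3,0) {};
\node[v] (z3) at (5.6,0) {};
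\node[v] (z4) at (6.6,0) {};
\node[v,label=below:$z_N$] (z5) at (7.6,0) {};
\draw (1.3,0) -- node[above] {$u$} (z0);
\draw (z0) -- node[above] {$s$} (z1);
\draw (z1) -- node[above] {$t$} (z2);
\draw[dotted] (z2) -- (z3);
\draw (z3) -- node[above] {$s$} (z4);
\draw (z4) -- node[above] {$t$} (z5);
\end{tikzpicture}
\caption{The final diagram. There is a pair $p_a,q_a$ for each generator $a$, and the dashed edge is added when $a$ has the wrong sign.}
\label{fig}
\end{figure}

\begin{proposition}\label{signs}
Let $X$ be a diagram which is not full, and let $\varepsilon\colon S\to\{\pm1\}$ be any function. There are arbitrarily large extensions $Z$ of $X$ such that $f_Z(W)$ contains $\Alt(Z)$ and $f_Z(a)$ has sign $\varepsilon(a)$ for every $a\in S$.
\end{proposition}

\begin{proof}
By Lemma \ref{leaves} and prolongation, $X$ has an extension $X'$ with $2|S|+1$ distinct leaves as follows: a leaf $z_0$ with label $u$, and for each $a\in S$ two leaves $p_a,q_a$ whose labels are adjacent to $a$ in $\G^c$.

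Let $k$ be the number of vertices of $X'$ other than $z_0$, and let $N$ be any positive multiple of $k!$. Prolong $z_0$ to a tail of length $N$.

In the resulting diagram, take each generator $a$ whose sign is not $\varepsilon(a)$, and join $p_a$ to $q_a$ by an $a$-edge. We still have a diagram, because the two labels now meeting at $p_a$, or at $q_a$, are distinct and not adjacent in $\G$. The new edge multiplies the permutation of $a$ by the transposition $(p_a\ q_a)$ and leaves the permutations of the other generators unchanged.

The final diagram $Z$ therefore has the prescribed signs. Its tail has $N+1$ vertices, and $N+1$ is coprime to $k!$, so Lemma \ref{tail} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{signs} to the diagram $X$ of Proposition \ref{separate}, and let $f=f_Z$. Then $f(\gamma_i)\notin f(H)$ for all $i$. The image of $f$ is $\Alt(Z)$ if we choose $\varepsilon\equiv1$, and $\Sym(Z)$ for any other choice.
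\end{proof}

\begin{remark}
If we allow ourselves primes, the same construction gives Theorem \ref{main} for \emph{every} sufficiently large $n$. Choose $X'$ with one spare leaf, and let $c$ be its number of vertices. For large $n$, the prime number theorem gives an odd prime $p$ with $n/2<p\leq n-c$. Attach a tail of length $p-1$, prolong the spare leaf until there are $n$ vertices in all, and correct the signs as before. There are $n-p<p$ vertices off the tail, so Lemma \ref{tail} again applies.
\end{remark}

\end{document}
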